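\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\js}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the mean value of class numbers of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld and Hoffstein evaluated the sum of $L(1,\chi_d)$ over the fundamental discriminants $0<\pm d\leq x$ with an error $O(x^{1/2+\eps})$. We prove that the remainder is $\Omega_\pm(x^{1/4})$ and that its average size is $\gg x^{1/4}$. On the Riemann hypothesis the exponent $1/4$ is the true one on average. Thus the sum of the class numbers of imaginary quadratic fields oscillates by a power of $x$ more than the corresponding sum for orders. We also find a secondary term in the real case.
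\end{abstract}

\maketitle

\section{Introduction}

Let $d\neq1$ run over the fundamental discriminants and let $\chi_d$ be the Kronecker symbol. This note is concerned with the sums
\[
S^{\pm}(x):=\sum_{0<\pm d\leq x}L(1,\chi_d),
\]
which by Dirichlet's formula describe the mean value of the class numbers of quadratic fields. The problem goes back to Gauss, who stated asymptotic formulas for the analogous sums over binary quadratic forms (see Siegel~\cite{Sie}). Using Eisenstein series of half-integral weight, Goldfeld and Hoffstein~\cite{GH} showed that
\begin{equation}\label{gh}
S^\pm(x)=cx+O(x^{1/2+\eps}),\qquad c:=\frac12\prod_p\Big(1-\frac1{p^2(p+1)}\Big).
\end{equation}

If all discriminants are allowed, that is, if fields are replaced by orders, the remainder is much better understood, because Shintani's zeta functions~\cite{Shi} have a functional equation. For example, Chamizo and Iwaniec~\cite{CI} evaluated the sum of the class numbers of the imaginary quadratic orders of discriminant $\geq -x$ with an error $O(x^{\theta})$, where $\theta<2/3$.

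For fields, the relevant Dirichlet series
\[
Z^\pm(s):=\sum_{\pm d>0}\frac{L(1,\chi_d)}{|d|^s},\qquad s=\sigma+it,\quad\sigma>1,
\]
has no known functional equation. One expects the remainder in~\eqref{gh} to oscillate like $x^{1/4}$, since Evelyn and Linfoot~\cite{EL} proved oscillations of this size for the counting function of the squarefree integers. In their case, however, the generating series is $\zeta(s)/\zeta(2s)$, whose poles are easy to exhibit. As far as we know, the corresponding statement for $S^\pm(x)$ has remained open.

Here we prove it, unconditionally and for both signs of the discriminant. Put
\[
E^-(x):=S^-(x)-cx,\qquad E^+(x):=S^+(x)-cx+2\sqrt x .
\]

\begin{theorem}\label{t1}
Let $E$ be either $E^+$ or $E^-$. Then
\[
\liminf_{x\to\infty}\frac{E(x)}{x^{1/4}}<0<\limsup_{x\to\infty}\frac{E(x)}{x^{1/4}}.
\]
Moreover, for all sufficiently large $X$,
\begin{equation}\label{low}
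\frac1X\int_1^X|E(x)|\,dx\gg X^{1/4}.
\end{equation}
\end{theorem}

In terms of the class number $h(d)$ and the fundamental unit $\eps_d$, the result takes the following form.

\begin{corol}\label{c1}
We have
\begin{align*}
\sum_{0<-d\leq x}h(d)&=\frac{2c}{3\pi}x^{3/2}+\Omega_\pm(x^{3/4}),\\
\sum_{0<d\leq x}h(d)\log\eps_d&=\frac c3x^{3/2}-\frac x2+\Omega_\pm(x^{3/4}).
\end{align*}
\end{corol}

In particular, the error term of~\cite{CI} for orders cannot hold for fields. The next theorem shows that the term $2\sqrt x$ in $E^+$ is a true secondary term and that, on the Riemann hypothesis, the exponent in~\eqref{low} is best possible.

\begin{theorem}\label{t2}
Let $E$ be either $E^+$ or $E^-$. Then $E(x)\ll\sqrt x\exp(-c_0\sqrt{\log x})$ for some $c_0>0$. If the Riemann hypothesis holds for $\zeta(s)$, then for all $\eps>0$ we have $E(x)\ll_\eps x^{2/5+\eps}$ and
\[
\Big(\frac1X\int_1^XE(x)^2\,dx\Big)^{1/2}\ll_\eps X^{1/4+\eps}.
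\]
\end{theorem}

\begin{remark}
No hypothesis on Dirichlet $L$-functions is needed. We do not prove the pointwise bound $E(x)\ll x^{1/4+\eps}$, even conditionally.
\end{remark}

Both theorems rest on the continuation of $Z^\pm$ past the line $\sigma=1/4$. Write
\[
A^\pm(s):=\zeta(2s)Z^\pm(s),\qquad \nu(\sigma):=\max(0,\tfrac12-\sigma).
\]

\begin{prop}\label{p1}
The function $A^\pm$ extends meromorphically to $\sigma>1/6$, with no poles except at $s=1$ and possibly $s=1/2$. At $s=1$ the function $Z^\pm$ has a simple pole of residue $c$. At $s=1/2$ the function $Z^-$ is regular, while $Z^+$ has a simple pole of residue $-1$. Moreover, for any $\sigma_0>1/6$ and $\eps>0$,
\begin{equation}\label{ms}
\int_1^T|A^\pm(\sigma+it)|^2\,dt\ll T^{1+2\nu(\sigma)+\eps}
\end{equation}
uniformly for $\sigma_0\leq\sigma\leq2$ and $T\geq1$.
\end{prop}

One must then show that the zeros of $\zeta(2s)$ are not all cancelled by zeros of $A^\pm$. We do this without any numerical computation. The exponent in~\eqref{ms} is linear in $\sigma$ across the line $\sigma=1/4$, and it is attained. This forces $A^\pm$ to have very few zeros in suitable boxes, in which $\zeta(2s)$ has many.

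\begin{prop}\label{p2}
For every sufficiently large $T$, the function $Z^\pm$ has a pole with $1/4\leq\sigma<1/2$ and $T/2\leq t\leq5T$.
\end{prop}

\section{Proof of Proposition~\ref{p1}}

We introduce a second variable $w$, with $\omega:=\Re(w)$, and sieve for fundamental discriminants in a double Dirichlet series. This device, and the use of Bochner's tube theorem to continue and bound such series, are taken from the theory of multiple Dirichlet series (see Diaconu, Goldfeld and Hoffstein~\cite{DGH}). We apply the convexity argument to mean values rather than to pointwise bounds, which gives the sharp exponent in~\eqref{ms}.

For $T\geq1$ and a function of $t$, write
\[
\|f\|_T:=\Big(\frac1T\int_{-T}^T|f(t)|^2\,dt\Big)^{1/2}.
\]
Let $L_0(z,\chi):=\frac{z-1}{z+1}L(z,\chi)$ and
\[
M_\delta(z):=\sum_\chi q_\chi^{-1-\delta}|L_0(z,\chi)|,
\]
where $\chi$ runs over the real primitive characters, including the trivial one, and $q_\chi$ is the conductor.

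\begin{lemma}\label{l1}
Let $\delta,\eps>0$. For $\Re(z)\geq\frac12+\delta$ the series $M_\delta(z)$ converges locally uniformly, and
\[
M_\delta(z)\ll|z|,\qquad \|M_\delta(z+it)\|_T\ll T^\eps|z|.
\]
Furthermore, if for each $b\geq1$ we are given a real character $\theta_b$ modulo $8b$, then
\begin{equation}\label{imp}
\sum_{b\geq1}b^{-1-2\delta}|L_0(z,\theta_b)|\ll M_\delta(z).
\end{equation}
\end{lemma}

\begin{proof}
We use Jutila's estimate~\cite{Jut} in the form
\[
\sum_{q_\chi\leq D}\int_{-U}^U|L_0(\sigma+it,\chi)|^2\,dt\ll(DU)^{1+\eps}\qquad(\sigma\geq\tfrac12,\ D,U\geq1).
\]
(This form also follows from the approximate functional equation, whose length is at most $(DU)^{1/2+\eps}$. One applies the mean value theorem for Dirichlet polynomials if $U\geq D$, and Heath-Brown's quadratic large sieve~\cite{HB} if $U<D$.)

Take $U=T+|z|$. By the inequalities of Minkowski and Cauchy, the characters with $D/2<q_\chi\leq D$ contribute $\ll D^{-\delta}(U/T)^{1/2}(DU)^\eps$ to $\|M_\delta(z+it)\|_T$. Summing over dyadic $D$, with $\eps$ small, gives the second bound. The same estimate holds for $\Re(z)\geq\frac12$, and $|L_0(z,\chi)|$ is subharmonic. Averaging over a small disc around $z$ and taking $T=1$, we get the first bound and the locally uniform convergence.

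Finally, if $\chi$ induces $\theta_b$, then $L(z,\theta_b)\ll b^\delta|L(z,\chi)|$. Since $\sum_{b:\,q\mid 8b}b^{-1-\delta}\ll q^{-1-\delta}$, we obtain~\eqref{imp}.
\end{proof}

Fix two characters $\psi,\psi'$ modulo $8$. For $k$ odd and squarefree and $\sigma,\omega>1$, define
\[
Y_k(s,w):=\sum_{\substack{m,n\text{ odd}\\ k\mid m}}\js nm\frac{\psi(n)\psi'(m)}{n^sm^w},\qquad F_k(s,w):=R(s,w)Y_k(s,w),
\]
where
\[
R(s,w):=\frac{s-1}{s+2}\cdot\frac{w-1}{w+1}\cdot\frac{s+w-3/2}{s+w+2}.
\]
Each of the three factors of $R$ is bounded for $\sigma>-1$, $\omega>0$.

\begin{lemma}\label{l2}
Let $\eta>0$ be sufficiently small. Then $F_k$ extends holomorphically to a neighbourhood of the set $\frac1{10}\leq\sigma\leq2$, $|w-1|\leq\eta$. For such $\sigma$ and $w$, and all $K,T\geq1$,
\[
\sum_{K\leq k<2K}\|F_k(\sigma+it,w)\|_T\ll_\eta(KT)^{\nu(\sigma)+C\eta},
\]
where $C$ is an absolute constant.
\end{lemma}

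\begin{proof}
We first continue $F_k$ to four regions. In each of them the estimates are uniform for $(\sigma,\omega)$ in a compact subset, and $\delta>0$ is small in terms of that subset.

\smallskip
(i) \emph{The region $\sigma>\frac12$, $\omega>1$.} Summing over $n$ first gives
\begin{equation}\label{nfirst}
Y_k(s,w)=\sum_{\substack{m\text{ odd}\\k\mid m}}\frac{\psi'(m)}{m^w}L\Big(s,\psi\js{\cdot}m\Big).
\end{equation}
Each $m$ occurs for at most $\tau(m)$ values of $k$. Hence, by Lemma~\ref{l1}, $F_k$ is holomorphic here and $\sum_k|F_k(s,w)|\ll M_\delta(s)$.

\smallskip
(ii) \emph{The region $\sigma>1$, $\omega>\frac12$.} Summing over $m$ first gives
\[
Y_k(s,w)=\frac{\psi'(k)}{k^w}\sum_{n\text{ odd}}\js nk\frac{\psi(n)}{n^s}L\Big(w,\psi'\js n\cdot\Big).
\]
Thus $F_k$ is holomorphic here and $F_k(s,w)\ll M_\delta(w)$.

\smallskip
(iii) \emph{The region $\sigma>-1$, $\omega>3$.} By the convexity bound, $s-1$ times the $L$-function in~\eqref{nfirst} is $\ll m^2(1+|s|)^3$. So $F_k$ is holomorphic and of polynomial growth.

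\smallskip
(iv) \emph{The region $-1<\sigma<0$, $\sigma+\omega>1$.} Assume at first that $\omega>3$, so that the rearrangements below are absolutely convergent. In~\eqref{nfirst} write $m=m_0m_1^2$ with $m_0$ squarefree. The condition $k\mid m$ becomes $k_1\mid m_0$, where $k_1:=k/(k,m_1)$. Let $\psi^*$ be the primitive character inducing $\psi$. Then $\chi:=\psi^*\js\cdot{m_0}$ is real and primitive, and
\[
L\Big(s,\psi\js\cdot m\Big)=L(s,\chi)\sum_{\ell\mid 2m_1}\frac{\mu(\ell)\chi(\ell)}{\ell^s}.
\]
The root number of $\chi$ is $1$, and for fixed $\psi$ the parity of $\chi$ depends only on $m_0$ modulo $4$. The functional equation therefore reads
\[
L(s,\chi)=m_0^{1/2-s}\Big(X_+(s)+\js{-1}{m_0}X_-(s)\Big)\sum_{a\geq1}\chi(a)a^{s-1},
\]
where $X_\pm$ are holomorphic, independent of $m$, and $\ll(1+|s|)^{1/2-\sigma}$. Put $u:=s+w-\frac12$, and let $\theta^\pm_b:=\psi'\js{\pm b}\cdot$, which is a real character modulo $8b$. We obtain
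\[
Y_k(s,w)=\sum_\pm X_\pm(s)\sum_{m_1\text{ odd}}\frac1{m_1^{2w}}\sum_{\ell\mid2m_1}\frac{\mu(\ell)}{\ell^s}\sum_{a\geq1}\frac{\psi^*(a\ell)}{a^{1-s}}\,V(u,\theta^\pm_{a\ell},k_1),
\]
where
\[
V(u,\theta,k_1):=\sum_{k_1\mid m_0}\frac{\mu^2(m_0)\theta(m_0)}{m_0^u}
=\frac{\theta(k_1)}{k_1^u}\,\frac{L(u,\theta)}{L(2u,\theta^2)}\prod_{p\mid k_1}\Big(1+\frac{\theta(p)}{p^u}\Big)^{-1}.
\]
In the whole region we have $\Re(u)>\frac12$. So the last expression continues $V$ and shows that $V\ll k_1^{-1/2}|L(u,\theta)|$. By~\eqref{imp} with $b=a\ell$, the sum over $a$, multiplied by $R$, is $\ll\ell^{1-\sigma}M_\delta(u)$. The remaining sums contribute
\[
\ll k^{-1/2}\sum_{m_1}(k,m_1)^{1/2}\tau(m_1)m_1^{1-2\sigma-2\omega}\ll k^{-1/2+\eps},
\]
because $\sigma+\omega>1$. Hence $F_k$ is holomorphic here, and
\[
F_k(s,w)\ll k^{-1/2+\eps}(1+|s|)^{1/2-\sigma}M_\delta(s+w-\tfrac12).
\]

\smallskip
The union $\mathcal D\subset\mathbb R^2$ of the four regions is open and connected. Bochner's theorem~\cite[Theorem~2.5.10]{Hor} says that a function holomorphic on the tube over a connected open set extends to the tube over its convex hull. Thus $F_k$ extends to the tube over the convex hull of $\mathcal D$. Given functions $\xi_k$ with $\|\xi_k\|_T\leq1$, set
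\[
G(s,w):=e^{s^2+w^2}\sum_{K\leq k<2K}\frac1T\int_{-T}^T\xi_k(v)F_k(s+iv,w)\,dv,
\]
and let $N(\sigma,\omega)$ be the supremum of $|G|$ over the points with real parts $(\sigma,\omega)$.

The function $G$ is bounded on the tube over any connected open set relatively compact in $\mathcal D$. It satisfies the same bound over the convex hull of that set, as one sees by applying Bochner's theorem to $1/(G-\lambda)$ for $|\lambda|$ larger than the bound. By the three lines theorem, $\log N$ is therefore convex on the convex hull of $\mathcal D$.

The Gaussian factor absorbs all powers of $|s|$ and $|w|$. So Lemma~\ref{l1} and the estimates in (iv), (i) and (ii) give, uniformly in the $\xi_k$,
\begin{align*}
N(-\eta,1+2\eta)&\ll(KT)^{1/2+2\eta},\\
N(\sigma,1+2\eta)&\ll T^\eta\qquad(\tfrac12+\eta\leq\sigma\leq3),\\
N(2,\tfrac34)&\ll K.
\end{align*}
The first two bounds imply $N(\sigma,1+2\eta)\ll(KT)^{\nu(\sigma)+O(\eta)}$ for $0\leq\sigma\leq3$. Now let $\frac1{10}\leq\sigma\leq2$ and $|\omega-1|\leq\eta$. Then $(\sigma,\omega)$ is a convex combination of $(2,\frac34)$, with weight $O(\eta)$, and a point $(\sigma+O(\eta),1+2\eta)$. Hence $N(\sigma,\omega)\ll(KT)^{\nu(\sigma)+O(\eta)}$. The lemma follows on taking $s=\sigma$ and choosing $\xi_k(v)$ proportional to $\overline{F_k(\sigma+iv,w)}$.
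\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
Let
\[
\mathcal Z^-(s,w):=\sum_{d<0}\frac{L(w,\chi_d)}{|d|^s},\qquad \mathcal Z^+(s,w):=\zeta(w)+\sum_{d>1}\frac{L(w,\chi_d)}{d^s}.
\]
By Lemma~\ref{l1} and the maximum principle, both sums over $d$ are holomorphic for $\sigma>1$, $\omega>\frac12$.

Every fundamental discriminant, now including $1$, can be written as $d=\kappa n$ with $n\geq1$ odd and squarefree and $\kappa\in\{\pm1,\pm4,\pm8\}$. For given $\kappa$, both the admissibility of $n$ and the value $\chi_d(2)$ depend only on $n$ modulo $8$. Also $\chi_d(m)=\js\kappa m\js nm$ for odd $m$. Thus $\mathcal Z^\pm$ is a linear combination of the series
\[
\mathcal Z(s,w;\psi,\psi'):=\sum_{m,n\text{ odd}}\js nm\frac{\mu^2(n)\psi(n)\psi'(m)}{n^sm^w},
\]
with coefficients that are holomorphic and bounded for $\sigma>0$, $\omega>\frac12$. For $\chi=\psi\js\cdot m$ we have
\[
\sum_n\frac{\mu^2(n)\chi(n)}{n^s}=\frac{L(s,\chi)}{(1-4^{-s})\zeta(2s)}\prod_{p\mid m}\Big(1+\frac1{p^{2s}-1}\Big).
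\]
Expanding the product, we find for $\sigma,\omega>1$ that
\[
(1-4^{-s})\zeta(2s)\mathcal Z(s,w;\psi,\psi')=\sum_{k\text{ odd}}\mu^2(k)Y_k(s,w)\prod_{p\mid k}\frac1{p^{2s}-1}.
\]

For $\sigma\geq\frac16$ the last product is $\ll k^{-2\sigma+\eta}$, and $\nu(\sigma)<2\sigma$ exactly when $\sigma>\frac16$. Choose $\eta$ small in terms of $\sigma_0$ and $\eps$. We multiply by $R$, split the sum over $k$ dyadically and apply Lemma~\ref{l2}. The series converges in the norm $\|\cdot\|_T$, uniformly in $\sigma$ and $w$. By subharmonicity in $s$, it also converges locally uniformly. It follows that
\[
H^\pm(s,w):=R(s,w)\zeta(2s)\mathcal Z^\pm(s,w)
\]
is holomorphic for $\sigma>\sigma_0$, $|w-1|<\eta$, and that
\begin{equation}\label{Hb}
\|H^\pm(\sigma+it,w)\|_T\ll T^{\nu(\sigma)+\eps}\qquad(\sigma_0\leq\sigma\leq2).
\end{equation}

Put $Z^-(s,w):=\mathcal Z^-(s,w)$ and $Z^+(s,w):=\mathcal Z^+(s,w)-\zeta(w)$. For $\sigma>1$ these functions have no pole along $w=1$, and $Z^\pm(s,1)=Z^\pm(s)$. By analytic continuation, the functions
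\begin{gather*}
(s-1)(s+w-\tfrac32)\zeta(2s)Z^-(s,w),\\
(s-1)(s-\tfrac12)(s+w-\tfrac32)\zeta(2s)Z^+(s,w)
\end{gather*}
are holomorphic for $\sigma>\sigma_0$, $|w-1|<\eta$. Setting $w=1$ gives the continuation of $A^\pm$ and shows that $Z^-$ is regular at $\frac12$. The pole at $1$ is at most simple, and its residue is $c$ by~\eqref{gh}.

Near $(\frac12,1)$ we can write $Z^+(s,w)=U(s,w)/(s+w-\frac32)$ with $U$ holomorphic. For $w\neq1$ the function $\mathcal Z^+=H^+/(R\,\zeta(2s))$ vanishes at $s=\frac12$. Hence $U(\frac12,w)=-(w-1)\zeta(w)$, and the residue of $Z^+(s)$ at $\frac12$ is $U(\frac12,1)=-1$.

Finally, for $|t|\geq1$ the value $A^\pm(s)$ is the mean of $\zeta(2s)Z^\pm(s,w)$ over the circle $|w-1|=\eta/2$, on which $|R|\gg_\eta1$. So~\eqref{ms} follows from~\eqref{Hb} and the convexity bound $\zeta(2s)\ll|t|^{\nu(\sigma)+\eps}$.
\end{proof}

\section{Proof of Proposition~\ref{p2} and Theorem~\ref{t1}}

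From now on we fix the sign of $d$ and omit the superscripts. We have $A(s)=\sum_nb(n)n^{-s}$, where $b(n)=L(1,\chi_d)$ if $n=|d|f^2$ with $d$ of the given sign, and $b(n)=0$ otherwise. Thus $0\leq b(n)\ll\log 2n$. By~\eqref{ms} and subharmonicity, we also have $A(s)\ll|t|$ for $|t|\geq2$ and $\sigma\geq\frac15$.

We first show that the exponent in~\eqref{ms} is attained.

\begin{lemma}\label{l3}
For all large $T$ we have
\[
\int_T^{4T}|A(\tfrac13+it)|^2\,dt\gg T^{4/3}.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $g\geq0$, supported in $[1,2]$ and not identically zero. Let
\[
\Sigma:=\sum_nb(n)i^ng(n/T),\qquad W(s):=\int_0^\infty e^{\pi iy/2}g(y/T)y^{s-1}\,dy.
\]
Discriminants are congruent to $0$ or $1$ modulo $4$. So on the support of $b$ we have $i^n\in\{1,i\}$ in the real case and $i^n\in\{1,-i\}$ in the imaginary case. Together with~\eqref{gh}, this gives
\[
|\Sigma|\geq\frac1{\sqrt2}\sum_nb(n)g(n/T)\gg T.
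\]

On the other hand, $\Sigma=\frac1{2\pi i}\int_{(2)}A(s)W(s)\,ds$. The phase $\pi y/2+t\log y$ is stationary only when $-t=\pi y/2$. Hence, for bounded $\sigma$, integration by parts gives $W(s)\ll_B(T+|t|)^{-B}$ for every $B$, unless $T\leq-t\leq4T$. We move the line of integration to $\sigma=\frac13$, and the residues are negligible. By Plancherel's formula, $\int|W(\frac13+it)|^2dt\ll T^{2/3}$. Cauchy's inequality then gives
\[
T^2\ll|\Sigma|^2\ll1+T^{2/3}\int_T^{4T}|A(\tfrac13+it)|^2\,dt.\qedhere
\]
\end{proof}

For $H\geq1$ and $0<\eta<\frac1{100}$, consider the box
\[
\mathcal B(\tau):=\{s\mid\tfrac14\leq\sigma\leq\tfrac12-\eta,\ |t-\tau|\leq H\}.
\]
Zeros are counted with multiplicity.

\begin{lemma}\label{l4}
Fix $H$ and $\eta$. For every large $T$ there exists $\tau\in[T,4T]$ such that $A$ has fewer than $\log T$ zeros in $\mathcal B(\tau)$.
\end{lemma}

\begin{proof}
Let $f(s):=A(s)T^{s-1/2}$ and
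\[
J(\tau):=\int_{1/5}^{1/2}\int_{\tau-3H}^{\tau+3H}|f(\sigma+it)|^2\,dt\,d\sigma>0.
\]
By~\eqref{ms} and Lemma~\ref{l3},
\[
\int_T^{4T}J(\tau)\,d\tau\ll T^{1+\eps},\qquad\int_T^{4T}|f(\tfrac13+i\tau)|^2\,d\tau\gg T.
\]
Hence there is $\tau\in[T,4T]$ with $J(\tau)\ll T^\eps|f(\frac13+i\tau)|^2$. Let $\mathcal Q$ be the rectangle $\frac29\leq\sigma\leq\frac12-\frac\eta2$, $|t-\tau|\leq2H$. By subharmonicity,
\[
\max_{\mathcal Q}|f|\ll J(\tau)^{1/2}\ll T^\eps|f(\tfrac13+i\tau)|.
\]
Map the interior of $\mathcal Q$ conformally onto the unit disc, sending $\frac13+i\tau$ to $0$. The box $\mathcal B(\tau)$ is mapped into a disc $|z|\leq r_0$, where $r_0<1$ depends only on $H$ and $\eta$. By Jensen's formula, the number of zeros of $f$ in $\mathcal B(\tau)$ is at most
\[
\frac{\eps\log T+O_{\eps,H,\eta}(1)}{\log(1/r_0)}.
\]
It remains to take $\eps$ small enough.
\end{proof}

\begin{lemma}\label{l5}
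There exist $H$ and $\eta$ such that, for all large $T$ and all $\tau\in[T,4T]$, the function $\zeta(2s)$ has at least $\log T$ zeros in $\mathcal B(\tau)$.
\end{lemma}

\begin{proof}
By the Riemann--von Mangoldt formula, we can fix $H$ so that $\zeta$ has at least $4\log T$ zeros $\beta+i\gamma$ with $|\gamma-2\tau|\leq2H$. By symmetry, at least half of them have $\beta\geq\frac12$. So it is enough to show that at most $\log T$ of them have $\beta>1-2\eta$.

These last zeros are covered by $O(H/\eta)$ discs of radius $4\eta$ centred on the line $\sigma=1+\eta$, and at the centres $|\zeta|\gg\eta$. Richert~\cite{Ric} proved that $\zeta(\sigma+it)\ll t^{100(1-\sigma)^{3/2}}\log t$ for $\frac12\leq\sigma\leq1$ and $t\geq2$, and we have $\zeta(\sigma+it)\ll\log t$ for $\sigma\geq1$. Applying Jensen's formula in the concentric discs of radius $8\eta$, we see that the number of zeros in question is
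\[
O(H\eta^{1/2}\log T)+O_{H,\eta}(\log\log T).
\]
This is at most $\log T$ if $\eta$ is small and $T$ is large.
\end{proof}

Since $Z(s)=A(s)/\zeta(2s)$, Lemmas~\ref{l4} and~\ref{l5} prove Proposition~\ref{p2}.

\begin{proof}[Proof of Theorem~\ref{t1} and Corollary~\ref{c1}]
Let $r\in\{0,-1\}$ be the residue of $Z$ at $\frac12$, so that $E(x)=S(x)-cx-2r\sqrt x$. For $\sigma>1$,
\begin{equation}\label{Phi}
\Phi(s):=\int_1^\infty\frac{E(x)}{x^{s+1}}\,dx=\frac{Z(s)}s-\frac c{s-1}-\frac{2r}{s-1/2}.
\end{equation}
By Proposition~\ref{p1}, $\Phi$ is meromorphic for $\sigma>\frac16$. It is regular at all real $s>\frac16$, because $\zeta$ has no positive real zeros. By Proposition~\ref{p2}, it has a pole $s_1=\sigma_1+it_1$ with $\sigma_1\geq\frac14$ and $t_1>0$.

Suppose that $\lambda>0$ and that $\lambda x^{1/4}-E(x)\geq0$ for all large $x$. By Landau's lemma~\cite[Lemma~15.1]{MV}, the abscissa of convergence of the Mellin transform of an eventually non-negative function is a singular point. So the transform of $\lambda x^{1/4}-E(x)$ converges for $\sigma>\frac14$. It follows that $\sigma_1=\frac14$ and that, as $\sigma\to\frac14^+$,
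\[
|\Phi(\sigma+it_1)|\leq\frac\lambda{\sigma-1/4}-\Phi(\sigma)+O(1)=\frac\lambda{\sigma-1/4}+O(1).
\]
As $s_1$ is a pole, this is false for small $\lambda$. The same argument applies to $-E$, and the first assertion of the theorem follows.

We have $h(d)=\pi^{-1}\sqrt{|d|}\,L(1,\chi_d)$ for $d<-4$, and $h(d)\log\eps_d=\frac12\sqrt d\,L(1,\chi_d)$ for $d>0$. Repeating the argument with $Z(s-\frac12)$ in place of $Z(s)$ therefore gives Corollary~\ref{c1}.

For~\eqref{low} we use a kernel of the kind employed by Pintz~\cite{Pin} for squarefree integers. Suppose that at $s_1$ the function $\Phi$ has a pole of order $j_1$ and $\zeta(2s)$ has a zero of order $j_2$. Then $1\leq j_1\leq j_2$, and so
\[
\mathcal K(s):=\frac{(s-\frac12)\zeta(2s)}{(s-s_1)^{j_2-j_1+1}(s+2)^6}
\]
is holomorphic and $\ll(1+|s|)^{-3}$ for $\sigma\geq-1$. Let $\varphi(y):=\frac1{2\pi i}\int_{(2)}\mathcal K(s)y^s\,ds$. Moving the line to the right shows that $\varphi(y)=0$ for $y<1$. Moving it to $\sigma=-1$ shows that $\varphi(y)\ll1/y$.

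The only singularity of $\Phi\mathcal K$ in $\sigma\geq\frac15$ is a simple pole at $s_1$, with residue $\varrho\neq0$, say. Therefore
\[
\int_1^XE(x)\varphi(X/x)\frac{dx}x=\frac1{2\pi i}\int_{(2)}\Phi(s)\mathcal K(s)X^s\,ds=\varrho X^{s_1}+O(X^{1/5}).
\]
The left hand side is $\ll X^{-1}\int_1^X|E(x)|\,dx$, and we obtain~\eqref{low}.
\end{proof}

\section{Proof of Theorem~\ref{t2}}

Given Proposition~\ref{p1}, we can follow the classical treatment of the squarefree integers. Let $B(y):=\sum_{n\leq y}b(n)$. The sum of the residues of $A(s)y^s/s$ at $1$ and $\frac12$ has the form
\[
P(y)=c\zeta(2)y+\sqrt y\,(r\log y+c_1),
\]
where $r$ is again the residue of $Z$ at $\frac12$ and $c_1$ is a constant. Let $y\geq2$. By~\eqref{ms}, there is $T\in[y^{3/5},2y^{3/5}]$ such that
\[
\int_{1/4}^2|A(\sigma+iT)|\,T^{-\nu(\sigma)}\,d\sigma\ll T^\eps.
\]
We apply Perron's formula on $\sigma=1+\eps$, truncated at this height, and move the contour to $\sigma=\frac14+\eps$. The truncation error and the horizontal segments contribute $\ll y^{1+O(\eps)}/T$. By~\eqref{ms}, the new vertical segment contributes $\ll(yT)^{1/4+O(\eps)}$. Thus
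\begin{equation}\label{B}
B(y)=P(y)+O(y^{2/5+\eps}).
\end{equation}

Now $S(x)=\sum_\ell\mu(\ell)B(x/\ell^2)$. Also $\sum_\ell\mu(\ell)/\ell=0$ and $\sum_\ell\mu(\ell)(\log\ell)/\ell=-1$, so that $\sum_\ell\mu(\ell)P(x/\ell^2)=cx+2r\sqrt x$. Hence
\[
E(x)=\sum_{\ell\geq1}\mu(\ell)\big(B(x/\ell^2)-P(x/\ell^2)\big).
\]
Let $2\leq Y\leq x^{1/4}$. By~\eqref{B} with exponent $9/20$, the terms with $\ell\leq\sqrt x/Y$ contribute $\ll\sqrt x\,Y^{-1/10}$. The other terms add up to
\[
\sum_{n\leq Y^2}b(n)\sum_{\sqrt x/Y<\ell\leq\sqrt{x/n}}\mu(\ell)\;-\sum_{\ell>\sqrt x/Y}\mu(\ell)P(x/\ell^2).
\]
By the prime number theorem and partial summation, this is $\ll Y^2\sqrt x\exp(-c_2\sqrt{\log x})$ for some $c_2>0$. The choice $Y=\exp(\frac{c_2}3\sqrt{\log x})$ gives the unconditional bound.

Finally, assume the Riemann hypothesis. Then $1/\zeta(2s)$ is holomorphic and $\ll(1+|t|)^\eps$ in every half-plane $\sigma\geq\sigma_0>\frac14$, so $Z$ satisfies~\eqref{ms} there. The proof of~\eqref{B} then applies to $Z$ itself and gives $E(x)\ll x^{2/5+\eps}$.

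Moreover, the function $\Phi$ in~\eqref{Phi} is now holomorphic for $\sigma>\frac14$. Since $\nu(\sigma)\leq\frac14$, the integrals $\int_{-\infty}^\infty|\Phi(\sigma+it)|^2\,dt$ are bounded for $\sigma\geq\frac14+\eps$. By the Paley--Wiener theorem and Plancherel's formula,
\[
\int_1^\infty E(x)^2x^{-3/2-2\eps}\,dx<\infty,
\]
which gives the mean square bound. \qed

\end{document}
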